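\documentclass[a4paper,12pt]{amsart}
\calclayout
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The Kirchberg type tensor theorem]
{A Hahn--Banach proof of the Kirchberg type tensor theorem for operator systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L06, 46L07, 47L07}
\keywords{operator system, tensor product, coproduct, Kirchberg's theorem}

\begin{abstract}
We give a short proof of Han's theorem
$$\mathfrak C_I \otimes_{\min} B(H) = \mathfrak C_I \otimes_{\max} B(H)$$
for every index set $I$ and every Hilbert space $H$. It consists of one
inequality for finite rank functionals and one application of the Hahn--Banach
theorem. It needs no operator system quotients or duals, no extension theorem
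for completely positive maps and no approximation argument, and it does not use
Kirchberg's theorem.
\end{abstract}

\maketitle

\section{Introduction}

A linear functional dominated by a finite sum of seminorms is a sum of
functionals dominated by the individual seminorms. To see this, one places the
functional on the diagonal of a direct sum and extends it by the Hahn--Banach
theorem. We show in this note that the same device decomposes positive tensors
over a coproduct of matrix algebras, with the compatible families of functionals
in place of the diagonal.

Han \cite{H} introduced a coproduct $\mathfrak C_I$ of copies of the algebras
$M_k \oplus M_k$, which has any given operator system as a quotient once $I$ is
large enough. His main result \cite[Theorem 4.1]{H} is
\begin{equation}\label{han}
\mathfrak C_I \otimes_{\min} B(H) = \mathfrak C_I \otimes_{\max} B(H).
\end{equation}
Its model is Kirchberg's theorem \cite{Ki} for free groups,
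$$C^*(\mathbb F) \otimes_{\min} B(H) = C^*(\mathbb F) \otimes_{\max} B(H),$$
of which shorter proofs were found by Pisier \cite{P}, Farenick and Paulsen
\cite{FP}, and Ozawa \cite{O}.

There are two proofs of \eqref{han} in \cite{H}. One combines a lifting property
with \cite{KPTT2} and depends on Kirchberg's theorem. The other realizes a finite
coproduct as an operator system quotient, computes its dual operator system,
applies Arveson's extension theorem, and concludes by the projectivity of the
maximal tensor product.

The shortest earlier route that we know is to adapt Ozawa's proof of
\cite[Theorem 21]{O}, which concerns free products of $C^*$-algebras. It has two
stages. A separation argument first decomposes positive matrices over the
coproduct into positive matrices over the summands; see also
\cite[Proposition 3.4]{F}. One then decomposes every finite corner of a given
positive tensor, bounds the pieces uniformly, and passes to weak$^*$ cluster
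points. Related descriptions of positive tensors appear in \cite[Section 3]{FP}
and \cite[Section 6]{Ka}.

In Section 3 we obtain the decomposition in one stage. A suitably normalized
positive tensor $z=\sum_\iota z_\iota$ satisfies
$$\sum_\iota f_\iota(z_\iota) \le \sum_\iota \|f_\iota^+\|$$
for all self-adjoint finite rank functionals $f_\iota$ that agree on
$1 \otimes B(H)$. This follows directly from the definition of the coproduct,
and a Hahn--Banach extension of the left-hand side is the required
decomposition. In Section 4 we deduce \eqref{han} from a matrix identity.

The decomposition itself is implicit in \cite{H} and \cite{O}. The idea of
extending $z$ from a space of compatible functionals comes from Han's proof,
where the extension is operator valued. Extending a positive functional from a
majorizing subspace is a classical method of M.~Riesz. Our contribution is the
inequality above, which lets a single scalar extension do all the work.

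\section{Preliminaries}

Tensor products of operator systems are not completed, and Hilbert spaces are
nonzero. For an operator system $\mathcal S \subset B(K)$, the {\em minimal}
tensor product $\mathcal S \otimes_{\min} B(H)$ carries the matrix order of
$B(K \otimes H)$ \cite[Theorem 4.4]{KPTT1}. The {\em maximal} tensor product of
$\mathcal S$ and $\mathcal T$ is the Archimedeanization of the convex cones
$$D_n^{\max}(\mathcal S,\mathcal T)=\{\alpha (P \otimes Q)\alpha^* :
P \in M_k(\mathcal S)^+,\ Q \in M_l(\mathcal T)^+,\ \alpha \in M_{n,kl},\
k,l \in \mathbb N\}$$
\cite[Section 5]{KPTT1}. One always has
\begin{equation}\label{cones}
D_n^{\max}(\mathcal S,\mathcal T)
\subset M_n(\mathcal S \otimes_{\max} \mathcal T)^+
\subset M_n(\mathcal S \otimes_{\min} \mathcal T)^+.
\end{equation}

We take the definition of the {\em coproduct}
$\mathcal S=\oplus_1\{\mathcal S_\iota : \iota \in J\}$ from
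\cite[Section 3]{H}, which follows \cite{F}. As a $*$-vector space, it is the
algebraic direct sum of the operator systems $\mathcal S_\iota$ with their units
identified. A finite family of states $\omega_\iota$ on $M_m(\mathcal S_\iota)$,
$\iota \in F$, is {\em compatible} if its members agree on the scalar matrices
$M_m$. For $x_\iota \in M_m(\mathcal S_\iota)$, the sum
$\sum_{\iota \in F} x_\iota$ is positive in $M_m(\mathcal S)$ when
\begin{equation}\label{def}
\sum_{\iota \in F}\omega_\iota(x_\iota) \ge 0
\qquad \text{for every compatible family } \{\omega_\iota\}_{\iota \in F}.
\end{equation}
By scaling, \eqref{def} then holds for all positive functionals that agree on
$M_m$, because these have a common norm.

The operator system $\mathfrak C_I$ is the coproduct of $|I|$ copies, for each
$k \in \mathbb N$, of the system of affine functions $[0,1] \to M_k$. An affine
matrix function is positive exactly when its values at $0$ and $1$ are, so this
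system is unitally completely order isomorphic to $M_k \oplus M_k$. Thus
$\mathfrak C_I$ is a coproduct of finite dimensional $C^*$-algebras, and we use
nothing else about it.

Finally, we fix notation for trace duality. If $\mathcal A$ is a finite
dimensional $C^*$-algebra, then $\mathcal M=\mathcal A \otimes B(H)$ is a finite
direct sum of algebras $B(H^k)$. Let $X(\mathcal M)$ be the real normed space of
functionals $f=\Tr(\rho\,\cdot\,)$ with $\rho \in \mathcal M$ self-adjoint and of
finite rank. Its dual is the self-adjoint part of $\mathcal M$. The positive part
$f^+=\Tr(\rho^+\,\cdot\,)$ of $f$ satisfies $f \le f^+$ and
$$\|f^+\|=f^+(1)=\sup\{f(y) : 0 \le y \le 1\}.$$
Hence $f \mapsto \|f^+\|$ is sublinear and $\|f^+\| \le \|f\|$. We write
$f^\circ \in X(B(H))$ for the {\em marginal} $b \mapsto f(1 \otimes b)$.

\section{Positive tensors over coproducts}

\begin{prop}\label{split}
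Let $\mathcal S=\oplus_1\{\mathcal A_\iota : \iota \in J\}$ be a coproduct of
finite dimensional $C^*$-algebras and let $H$ be a Hilbert space. Every positive
element $z$ of $\mathcal S \otimes_{\min} B(H)$ is a finite sum of positive
elements of the $C^*$-algebras $\mathcal A_\iota \otimes B(H)$.
\end{prop}

\begin{proof}
Write $z=\sum_{\iota \in F} z_\iota$ with $F$ finite and
$z_\iota \in \mathcal A_\iota \otimes B(H)$. After taking real parts and
scaling, we may assume that $z_\iota=z_\iota^*$ and
$\sum_\iota \|z_\iota\| \le 1$. Put
$\mathcal M=\bigoplus_{\iota \in F}\mathcal A_\iota \otimes B(H)$ and
$$V=\{f=(f_\iota) \in X(\mathcal M) : f_\iota^\circ
\text{ does not depend on } \iota\},$$
and define $L : V \to \mathbb R$ by $L(f)=\sum_\iota f_\iota(z_\iota)$.

The functional $L$ is positive. Indeed, let $0 \le f \in V$. Since $f$ has finite
rank, there is a projection $p \in B(H)$ of finite rank $m \ge 1$ such that every
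$f_\iota$ is unchanged by compression to $1 \otimes p$. Identifying $pB(H)p$
with $M_m$, we have $(1 \otimes p)z(1 \otimes p) \in M_m(\mathcal S)^+$. The
$f_\iota$ agree on $M_m$, so $L(f) \ge 0$ by \eqref{def}.

Now let $f \in V$ be arbitrary. We equalize the marginals of the $f_\iota^+$ by
adding to each one those of the others. Choose states $\tau_\iota$ on
$\mathcal A_\iota$ and set
$$g_\iota=f_\iota^+ + \tau_\iota \otimes
\sum_{\kappa \in F \setminus \{\iota\}} (f_\kappa^+)^\circ .$$
Each $g_\iota$ is positive and has the marginal
$\sum_{\kappa \in F}(f_\kappa^+)^\circ$, so its norm is
$\sum_{\kappa \in F} f_\kappa^+(1)=\|f^+\|$. Since $g \in V$ and $f \le g$, we get
\begin{equation}\label{key}
L(f) \le L(g) \le \sum_{\iota \in F}\|g_\iota\|\,\|z_\iota\| \le \|f^+\|.
\end{equation}

By the Hahn--Banach theorem, $L$ extends to a linear functional on
$X(\mathcal M)$ dominated by $f \mapsto \|f^+\|$. The extension is bounded, so it
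is evaluation at a self-adjoint element $y=(y_\iota) \in \mathcal M$. For
$f \ge 0$ we have $-f(y) \le \|(-f)^+\|=0$, whence $y \ge 0$.

To see that $z=\sum_\iota y_\iota$, take a self-adjoint linear functional
$\varphi$ on $\mathcal S$ and $\psi \in X(B(H))$. The restrictions of
$\varphi \otimes \psi$ to the algebras $\mathcal A_\iota \otimes B(H)$ all have
the marginal $\varphi(1)\psi$, so they form an element $f$ of $V$. Therefore
$$(\varphi \otimes \psi)(z)=L(f)=f(y)
=(\varphi \otimes \psi)\Big(\sum_{\iota \in F} y_\iota\Big),$$
and these product functionals separate the points of $\mathcal S \otimes B(H)$.
\end{proof}

\section{The Kirchberg type tensor theorem}

It remains to recognize the pieces given by Proposition \ref{split} as elements
of the maximal cone. This is the usual computation with the Choi matrix.

\begin{thm}[Han]\label{main}
If $\mathcal S$ is a coproduct of any family of finite dimensional
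$C^*$-algebras and $H$ is any Hilbert space, then
$$\mathcal S \otimes_{\min} B(H)=\mathcal S \otimes_{\max} B(H).$$
In particular, this holds for $\mathcal S=\mathfrak C_I$ and every index set $I$.
\end{thm}

\begin{proof}
Let $z$ be positive in
$M_n(\mathcal S \otimes_{\min} B(H))=\mathcal S \otimes_{\min} B(H^n)$. By
Proposition \ref{split} applied to $H^n$, it is a finite sum of elements
$$w=\sum_{i,j=1}^k E_{ij} \otimes w_{ij}, \qquad w_{ij} \in M_n(B(H)),$$
where the $E_{ij}$ are the matrix units of a block $M_k$ of some summand
$\mathcal A_\iota$, and $Q=[w_{ij}]$ belongs to $M_{kn}(B(H))^+$. The matrix
$P=[E_{ij}]=[E_{i1}E_{j1}^*]$ is positive in $M_k(\mathcal A_\iota)$, hence in
$M_k(\mathcal S)$. If $e_1,\dots,e_k$ is the standard basis of $\mathbb C^k$,
then
$$w=\alpha(P \otimes Q)\alpha^* \qquad \text{for} \qquad
\alpha=\sum_{i=1}^k e_i^t \otimes e_i^t \otimes I_n \in M_{n,k^2n}.$$
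Thus $z \in D_n^{\max}(\mathcal S,B(H))$, and the three cones in \eqref{cones}
coincide for $\mathcal T=B(H)$ and every $n$.
\end{proof}

\begin{rem}
The proof shows that the cones $D_n^{\max}(\mathcal S,B(H))$ need no
Archimedeanization. Theorem \ref{main} also covers the variants of
$\mathfrak C_I$ in \cite[Theorem 4.5 (iv)]{H}. Since Kirchberg's theorem was not
used, it can be deduced from Theorem \ref{main} as in \cite[Corollary 4.4]{H},
which follows \cite{Ka}.
\end{rem}

\end{document}
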